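\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\dev}{dev}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
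\newcommand{\hG}{\widehat G}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title[Manifolds with numerically flat tangent bundle]{Uniformization of non-K\"ahler manifolds with numerically flat tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold with numerically flat tangent bundle. Assume that $X$ has a holomorphic affine connection or, more generally, that its jet bundles satisfy a finiteness condition. We prove that the universal cover of $X$ is biholomorphic to $L\times\CC^m$, where $L$ is a complex semisimple Lie group, and that $\pi_1(X)$ is virtually an extension of a cocompact lattice in the adjoint group of $L$ by a virtually polycyclic group. These manifolds are exactly the compact quotients of homogeneous spaces whose isotropy is unipotent-by-compact. No K\"ahler or astheno-K\"ahler condition is imposed. The main step is a completeness theorem for compact manifolds locally modelled on such spaces.
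\end{abstract}

\maketitle

\section{Introduction}

Numerical flatness is the borderline case of positivity for holomorphic vector bundles. Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq 1$. Following Demailly, Peternell and Schneider (\cite{DPS}), a line bundle on $X$ is called nef if for each $\epsilon>0$ it has a smooth metric with curvature at least $-\epsilon\omega$. A vector bundle $E$ is nef if $\mathcal O_E(1)$ is nef, and numerically flat (nflat for short) if $E$ and $E^*$ are nef.

The structure of nflat bundles was found in \cite{DPS} for K\"ahler manifolds, and the general case was raised there as a question. Li, Nie and Zhang (\cite{LNZ}) answered it for manifolds with a Gauduchon astheno-K\"ahler metric. Cao, Deng and Matsumura have recently removed this assumption.

\begin{theorem}[{\cite[Theorem 1.3]{CDM}}]\label{cdm}
A holomorphic vector bundle over a compact complex manifold is nflat if and only if it has a filtration by sub-bundles with Hermitian flat quotients.
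\end{theorem}

In \cite{DPS} this result serves a geometric purpose, the classification of manifolds with nef tangent bundle. The first case of that problem is to describe the manifolds whose tangent bundle is nflat. The K\"ahler ones are the finite \'etale quotients of tori, and the non-K\"ahler surfaces are also treated in \cite{DPS}. In higher dimension the answer is known when $TX$ is trivial (Wang \cite{Wang}) or Hermitian flat (Boothby \cite{Boothby}): the universal cover is then a complex Lie group. Those proofs use that a parallel unitary frame consists of complete vector fields. When the filtration of $TX$ does not split, there is no such frame.

This paper treats the non-split case. We need two definitions. If $TX$ is nflat, then so is the bundle $J^k$ of $k$-jets of holomorphic functions, because it is filtered by symmetric powers of $T^*X$.

\begin{definition}\label{finitetype}
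A compact complex manifold with nflat tangent bundle is of \emph{finite type} if, for some $k\geq1$, the bundle $J^{k+1}$ is a subquotient, in the category of nflat bundles, of a direct sum of tensor products of copies of $J^k$ and its dual.
\end{definition}

A holomorphic connection on $TX$ splits $J^2$ and gives this property with $k=1$. It is therefore automatic in the K\"ahler case, where nflat bundles are flat (\cite{Simpson}). More generally, it follows from the existence of any rigid holomorphic geometric structure of affine type (Lemma \ref{rigid}).

\begin{definition}
A \emph{distal model} is a triple $(G,U,K)$, where $G$ is a simply connected complex Lie group, $U$ is a connected complex Lie subgroup such that $\Ad(U)$ is unipotent on the Lie algebra of $G$, and $K$ is a compact Lie group acting on $G$ by holomorphic automorphisms which preserve $U$. The group $\hG=G\rtimes K$ acts on $G$ and on $G/U$ by $(g,k)\cdot y=g\,k(y)$.
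\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For a compact connected complex manifold $X$, the following statements are equivalent:
\begin{enumerate}
\item[(1)] $TX$ is numerically flat and $X$ is of finite type;
\item[(2)] $X$ has a holomorphic $(\hG,G/U)$-structure for some distal model;
\item[(3)] $X=\Gamma\backslash G/U$ for some distal model and some subgroup $\Gamma\subset\hG$ acting freely and properly discontinuously.
\end{enumerate}
If they hold, the universal cover of $X$ is biholomorphic to $L\times\CC^m$, where $L$ is a simply connected complex semisimple Lie group, possibly trivial. Moreover, a subgroup of finite index in $\pi_1(X)$ maps onto a cocompact lattice in the adjoint group of $L$, with virtually polycyclic kernel.
\end{theorem}

\begin{remark}
The Chern flat manifolds are the case $U=\{e\}$. Every nilmanifold with a left invariant complex structure satisfies (2), with $G$ the complexified group and $U$ the subgroup tangent to the $(0,1)$-vectors. For these manifolds, uniformization by $\CC^n$ was conjectured by Hasegawa and proved in \cite{HRSTW}. The deformations of $\Gamma\backslash SL_2(\CC)$ which Ghys (\cite{Ghys1}) attaches to small homomorphisms $\Gamma\to\CC\subset SL_2(\CC)$ also satisfy (2), with $G=SL_2(\CC)\times\CC$ and $U$ diagonal.

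We do not prove that finite type is automatic, although we know no manifold with nflat tangent bundle for which it fails. Note that an nflat bundle on a non-K\"ahler manifold need not have a holomorphic connection (see \cite{HZ}).
\end{remark}

\begin{corollary}\label{cor}
Let $X$ be a compact complex manifold with nflat tangent bundle. Suppose that $X$ has a holomorphic affine connection, or any rigid holomorphic geometric structure of affine type. Then:
\begin{enumerate}
\item[(1)] $\pi_1(X)$ is infinite, and the universal cover $\tX$ is a homogeneous Stein manifold;
\item[(2)] $\tX\cong\CC^n$ if and only if $X$ is aspherical, if and only if $\pi_1(X)$ is virtually polycyclic;
\item[(3)] the conditions in (2) hold if $X$ is astheno-K\"ahler.
\end{enumerate}
\end{corollary}

If $\partial\bar\partial\omega^{n-1}=\partial\bar\partial\omega^{n-2}=0$, then by \cite{LNZ} the nflatness of $TX$ may be replaced here by semistability together with $ch_1(TX)\cdot[\omega^{n-1}]=ch_2(TX)\cdot[\omega^{n-2}]=0$.

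Let us outline the proof. Tannaka duality, used as by Nori (\cite{Nori}), gives a canonical locally homogeneous structure on $X$. Local homogeneity results of this kind go back to Dumitrescu (\cite{Du}); see also \cite{BD}. The main difficulty is to pass from the local structure to a global one, since $G/U$ has in general no invariant Riemannian metric. This is done by the next theorem.

\begin{theorem}\label{complete}
Let $(G,U,K)$ be a distal model. Every $(\hG,G/U)$-structure on a compact connected manifold $X$ is complete, that is, the developing map $\tX\to G/U$ is bijective.
\end{theorem}

For flat affine structures, completeness under unipotent and distal hypotheses is due to Fried, Goldman and Hirsch (\cite{FGH,Fried}). Our problem lies in the semisimple directions of $G$. We use a contraction argument, in the spirit of Ghys's work on holomorphic Anosov flows (\cite{Ghys2}), to show that the developing map covers the complement of an algebraic set. This set is empty because the volume class of $X$ is divisible by the volume class of a symmetric space. The use of an invariant volume class as an obstruction follows Goldman and Hirsch (\cite{GH}); compare also Morita (\cite{Morita}). To identify $G/U$, we then show that $U$ meets the normal subgroup generated by a Levi factor trivially.

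Section 2 contains the preliminaries and the construction of the canonical structure. Theorem \ref{complete} is proved in Section 3, and Theorem \ref{main} and Corollary \ref{cor} in Section 4.

\section{Preliminary}

\subsection{Some definitions}\label{notation}
Lie algebras are denoted by the corresponding Gothic letters, and $\Gamma=\pi_1(X)$. Let $(G,U,K)$ be a distal model. Let $R$ and $N$ be the radical and the nilradical of $G$, and choose a $K$-stable Levi decomposition $G=L\ltimes R$ (\cite{Mostow2}). The image of $U$ in $L$ is unipotent. So there is a Borel subgroup $B_L=TN^+$ of $L$ with
\[
U\subset N^+R .
\]
Connected Lie subgroups of a simply connected solvable group are closed and simply connected, hence $U$ has these properties. Let $N^-$ be opposite to $N^+$. Fix $a\in T$ such that $\Ad(a)$ contracts $\fn^+$ and expands $\fn^-$.

A $(\hG,G/U)$-structure on $X$ is given by a local biholomorphism $\dev:\tX\to G/U$, equivariant under a homomorphism $\rho:\Gamma\to\hG$. Write $k:\Gamma\to K$ for the $K$-component of $\rho$. Set
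\[
P=\tX\times_{G/U}G .
\]
This is a principal $U$-bundle over $\tX$. The projection $D:P\to G$ is a local biholomorphism which is equivariant for $\Gamma$ on the left and for $U$ on the right. The bundle $\Gamma\backslash P\to X$ has contractible fibres, so there is a $\Gamma$-equivariant smooth section $\sigma:\tX\to P$.

Suppose that $K$ is connected. It then acts on $L$ by inner automorphisms, and the action on $\fg/\fr$ gives a surjection $\pi:\hG\to L_{\rm ad}$ onto the adjoint group. Put
\[
A=\ker\pi,\qquad \Delta=\pi(\rho(\Gamma)),\qquad \Lambda=\ker(\pi\circ\rho).
\]
Then $\hG=LA$ and $A/R$ is compact. Choose a maximal compact subgroup $K_L$ of $L$ whose image in $L_{\rm ad}$ contains $\pi(K)$, and let $Y=L/K_L$. The projection $G\to Y$ is equivariant with respect to $\pi$. We denote by $\vol$ the invariant volume form of the symmetric space $Y$, and also its pull-backs to $L$ and $G$.

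\subsection{Basic properties of nflat bundles}
Let $\mathcal N$ be the category of nflat bundles on $X$. By Theorem \ref{cdm} it is closed under extensions, duals and tensor products.

\begin{lemma}\label{abelian}
The kernel and the cokernel of a morphism in $\mathcal N$ belong to $\mathcal N$.
\end{lemma}

\begin{proof}
If $s$ is a holomorphic section of a Hermitian flat bundle, then $|s|^2$ is plurisubharmonic, hence constant, and $s$ is parallel. So a nonzero morphism between irreducible Hermitian flat bundles is an isomorphism.

Let $F$ be irreducible Hermitian flat and let $F\to E'$ be a nonzero morphism. Filter $E'$ with irreducible Hermitian flat quotients, and let $E'_i$ be the first term containing the image. Then $E'_i=E'_{i-1}\oplus F$, so $F$ is a sub-bundle and $E'/F\in\mathcal N$. For a general morphism $f:E\to E'$, let $F$ be the first term of such a filtration of $E$. Pass to $E/F\to E'$ if $f|_F=0$, and to $E/F\to E'/F$ otherwise. The lemma follows by induction on the rank.
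\end{proof}

Thus $\mathcal N$, with the fibre at a point, is a neutral Tannakian category. Its semisimple objects are the Hermitian flat bundles.

Assume that $TX$ is nflat. Let $\mathcal F^k$ be the bundle of frames of order $k$, with structure group $\mathcal D^k$. Every bundle associated to an algebraic representation of $\mathcal D^k$ is nflat, since it is filtered by direct summands of tensor bundles. As $J^k$ comes from a faithful representation, all these bundles lie in the Tannakian subcategory $\mathcal C_k\subset\mathcal N$ generated by $J^k$. Finite type means that $\mathcal C_k=\mathcal C_{k+1}$ for some $k$.

By Tannaka duality (\cite[Theorems 2.11 and 3.2, Proposition 2.21]{DM}), there are an algebraic subgroup $S_k\subset\mathcal D^k$ and a holomorphic reduction $\mathcal P_k\subset\mathcal F^k$ to $S_k$ such that $V\mapsto\mathcal P_k(V)=\mathcal P_k\times_{S_k}V$ is an equivalence from the representations of $S_k$ to $\mathcal C_k$. In particular,
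\begin{equation}\label{sections}
H^0(X,\mathcal P_k(V))=V^{S_k}.
\end{equation}
The projections $S_{k+1}\to S_k$ are surjective.

A holomorphic geometric structure of affine type is an equivariant holomorphic map $\phi$ from some $\mathcal F^r$ to an algebraic representation of $\mathcal D^r$. Taking jets gives structures $\phi^{(k)}$ on $\mathcal F^k$ for $k\geq r$. The structure is rigid (\cite{Gromov}) if for some $k$ the stabilizers in $\mathcal D^{k+1}$ of the values of $\phi^{(k+1)}$ inject into $\mathcal D^k$.

\begin{lemma}\label{rigid}
If $TX$ is nflat and $X$ has a rigid holomorphic geometric structure of affine type, then $X$ is of finite type.
\end{lemma}

\begin{proof}
By (\ref{sections}), $\phi^{(k+1)}$ is constant on $\mathcal P_{k+1}$ and its value is fixed by $S_{k+1}$. Hence $S_{k+1}\to S_k$ is an isomorphism, and $\mathcal C_{k+1}=\mathcal C_k$.
\end{proof}

\subsection{The canonical structure}

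\begin{proposition}\label{canonical}
Suppose that $TX$ is nflat and $X$ is of finite type. Then $X$ has a $(\hG,G/U)$-structure for a distal model such that $k(\Gamma)$ is dense in $K$ and the following holds.
\begin{enumerate}
\item[(M)] Let $V$ be a finite dimensional complex representation of $U\rtimes K$ which is holomorphic and unipotent on $U$. Then every holomorphic map $f:P\to V$ with $f(pu)=u^{-1}f(p)$ and $f(\gamma p)=k(\gamma)f(p)$ for $u\in U$, $\gamma\in\Gamma$ is constant.
\end{enumerate}
These properties persist if $K$ is replaced by its identity component $K^0$ and $X$ by the finite cover with fundamental group $k^{-1}(K^0)$.
\end{proposition}

\begin{proof}
Take $j$ with $\mathcal C_j=\mathcal C_{j+1}$, and write $S=S_j$, $\mathcal P=\mathcal P_j$. The Atiyah bundle $\At(\mathcal P)=T\mathcal P/S$ is an extension of $TX$ by $\mathcal P(\fs)$, so it is nflat. It is a sub-bundle of $\At(\mathcal F^j)=J^j(TX)$, which is associated to $\mathcal F^{j+1}$. Hence it belongs to $\mathcal C_{j+1}=\mathcal C_j$, and $\At(\mathcal P)=\mathcal P(\mathfrak e)$ for an $S$-module $\mathfrak e\supset\fs$.

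This is an $S$-equivariant holomorphic trivialization $T\mathcal P=\mathcal P\times\mathfrak e$, in which $\fs$ gives the fundamental vector fields. The brackets of the constant vector fields define an equivariant map $\mathcal P\to\Lambda^2\mathfrak e^*\otimes\mathfrak e$, which is constant by (\ref{sections}). So $\mathfrak e$ is a Lie algebra of vector fields. The group $S$ acts on it by automorphisms, and the derivative of this action is $\ad|_{\fs}$.

Let $U$ be the unipotent radical of $S$. The representations of $S/U$ correspond to the Hermitian flat objects of $\mathcal C_j$. Their unitary flat connections are compatible with morphisms and tensor products. Therefore $\mathcal P/U$ is the flat bundle $\tX\times_k(S/U)$ of a homomorphism $k:\Gamma\to S/U$ whose image has compact closure $K$. Every $k(\Gamma)$-stable subspace of a representation defines a subobject, so $K$ is Zariski dense and $S/U=K_{\CC}$. Fix a splitting $S=U\rtimes K_{\CC}$.

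The flat connection is a morphism $\At(\mathcal P)\to\mathcal P(\fs/\fu)$, so it comes from a map of $S$-modules $\mathfrak e\to\fs/\fu$. Let $\fg$ be its kernel. By flatness $\fg$ is a subalgebra. It contains $\fu$, and $U$ acts on it unipotently. Let $G$ be the simply connected group of $\fg$. Then $U$ embeds in $G$, and $(G,U,K)$ is a distal model. Put
\[
P=\{(x,p)\in\tX\times\mathcal P:\ pU=[x,e]\},\qquad \gamma(x,p)=(\gamma x,p\,k(\gamma)^{-1}).
\]
This is a principal $U$-bundle over $\tX$, so it is simply connected. It is immersed in $\mathcal P$ as an integral manifold of $\fg$. The resulting $\fg$-valued coframe $\varpi$ on $P$ satisfies the Maurer--Cartan equation, and $\gamma^*\varpi=k(\gamma)\varpi$. It integrates to a local biholomorphism $D:P\to G$ with $D(pu)=D(p)u$ and $D(\gamma p)=\rho(\gamma)\cdot D(p)$, where $\rho:\Gamma\to\hG$ lifts $k$. Dividing by $U$ gives the structure.

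A representation $V$ as in (M) extends to an algebraic representation of $S$, and $f$ is a section of $\mathcal P(V)$. So (M) follows from (\ref{sections}). On the finite cover $\mathcal P/S^0$, apply (\ref{sections}) to representations induced from $S^0$ to $S$.
\end{proof}

\subsection{Discrete subgroups of Lie groups}
We shall use three classical results.

\begin{proposition}\label{classical}
\begin{enumerate}
\item[(1)] {\rm(\cite[Theorem 8.24]{Rag})} Let $\Gamma$ be a discrete subgroup of a Lie group $H$, and let $R$ be a closed connected solvable normal subgroup. The closure of the image of $\Gamma$ in $H/R$ has solvable identity component.
\item[(2)] {\rm(\cite[Section 2]{Milnor})} If moreover $H/R$ is compact, then $\Gamma$ is virtually polycyclic.
\item[(3)] {\rm(\cite[II.6.12 and VII.6]{BW})} Let $\Delta$ be a cocompact lattice in a connected complex semisimple group $L$. If $V$ is a nontrivial irreducible holomorphic representation of $L$ and $V'$ is a finite dimensional unitary representation of $\Delta$, then $H^1(\Delta,V\otimes V')=0$.
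\end{enumerate}
\end{proposition}

The vanishing theorem of \cite{BW} requires that $V$ is not isomorphic to its twist by a Cartan involution. This holds in (3), because the twist is antiholomorphic.

\section{Proof of Theorem \ref{complete}}

We use the notation of Subsection \ref{notation}. After passing to a finite cover of $X$, we may assume that $K$ is connected.

We start with the volume class. In cohomological arguments, Lie algebras are regarded as real and forms have complex coefficients. Let $\mu\in\Lambda^{2n}\fg^*$ be a generator of $\Lambda^{2n}(\fg/\fu)^*$. Since $U$ acts unipotently, $\mu$ is the pull-back of a $\hG$-invariant volume form on $G/U$. In particular it is closed. The $K$-invariant elements of $\Lambda^\bullet\fg^*$ are the $\hG$-invariant forms on $G$. Their pull-backs by the equivariant map $F=D\circ\sigma:\tX\to G$ descend to $X$, and
\begin{equation}\label{volume}
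\int_XF^*\mu\neq0 .
\end{equation}

\begin{lemma}\label{divisible}
Let $\fa\subset\fg$ be a $K$-stable real ideal containing $\fl$ and $\fu$. Let $\mu_{\fa}$ generate the top exterior power of $(\fa/\fu)^*$. Then
\[
\mu_{\fa}=\vol\wedge b+dc
\]
with $K$-invariant forms $b,c\in\Lambda^\bullet\fa^*$ and $db=0$.
\end{lemma}

\begin{proof}
The form $\mu_\fa$ is closed and $K$-invariant, for the same reasons as $\mu$. The algebra $H^\bullet(\fl)$ is an exterior algebra, and its classes are represented by $\Ad(L)$-invariant forms. Such a form $x$ of positive degree vanishes on $\fn^+$, because $\Ad(a)$ contracts $\fn^+$. Its pull-back to $\fa$ therefore vanishes on $\fu$, which means that $x\wedge\mu_\fa=0$.

By the Hochschild--Serre theorem (\cite[Theorem 13]{HS}),
\[
H^\bullet(\fa)\cong H^\bullet(\fl)\otimes H^\bullet(\fa\cap\fr)^{\fl}
\]
is a free $H^\bullet(\fl)$-module. An element of a free module over an exterior algebra which is killed in all positive degrees is a multiple of the top class. So $[\mu_\fa]$ is a multiple of the top class of $H^\bullet(\fl)$.

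This top class is represented by $\vol\wedge x_0$, where $x_0$ is the bi-invariant holomorphic volume form of $L$. Indeed, $x_0$ is closed and restricts to a nonzero form of top degree on $K_L$. We obtain $b$ and $c$, and average them over $K$.
\end{proof}

Let $f:\tX\to Y$ be the composite of $F$ with the projection. By (\ref{volume}) and Lemma \ref{divisible} with $\fa=\fg$,
\begin{equation}\label{nonzero}
[f^*\vol]\neq0\quad\text{in } H^{\dim Y}(X,\RR).
\end{equation}
Since $Y$ is contractible, this class is the same for all equivariant maps $\tX\to Y$. It remains nonzero on finite covers of $X$.

\begin{lemma}\label{dense}
$\Delta$ is Zariski dense in $L_{\rm ad}$, regarded as a real algebraic group.
\end{lemma}

\begin{proof}
Otherwise, after a finite cover, $\Delta$ lies in the identity component $H$ of a proper real algebraic subgroup.

Suppose that this subgroup is not reductive. Then $H$ lies in a proper parabolic subgroup (\cite{BT}). The latter acts transitively on $Y$ and preserves the gradient $\zeta$ of a Busemann function. The divergence of $\zeta$ is a nonzero constant. So a multiple of $\iota_\zeta\vol$ is a $\Delta$-invariant primitive of $\vol$, contrary to (\ref{nonzero}).

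If the subgroup is reductive, it is stable under a Cartan involution (\cite{Mostow1}). Let $\mathfrak p$ be the $(-1)$-eigenspace. Then $H$ has a totally geodesic orbit in $Y$ with tangent space $\fh\cap\mathfrak p$. This orbit is a proper submanifold, since $\mathfrak p$ generates $\fl$. It is contractible, so we can choose an equivariant map $\tX\to Y$ with values in it. This again contradicts (\ref{nonzero}).
\end{proof}

Next we study the developing map. Each $\xi\in\fg$ is a left invariant vector field on $G$, and lifts by $D$ to a vector field on $P$. Denote its real flow by $\varphi^\xi_t$. An element $\gamma\in\Gamma$ carries $\xi$ to $k(\gamma)\xi$.

Call a subset of $P$ \emph{bounded} if it lies in the $\Gamma$-orbit of a compact set. The set $\Sigma=\sigma(\tX)$ is bounded, we have $\Sigma U=P$, and every bounded set lies in $\Sigma C$ for some compact $C\subset U$. Since $K$ is compact, for each bounded set there is a neighbourhood $O$ of $e$ in $G$ with the following property: for all $p$ in the set, $D$ has a local inverse on $D(p)O$ through $p$.

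\begin{lemma}\label{solvable}
If $\fb$ is a solvable subalgebra of $\fg$ containing $\fu$, then all vector fields in $\fb$ are complete on $P$.
\end{lemma}

\begin{proof}
The algebra $\fu$ lies in the nilradical of $\fb$. Taking successive normalizers in this nilradical, we get a chain of subalgebras from $\fu$ to $\fb$, each an ideal in the next. The fields of $\fu$ are complete. Let $\fh\subset\fh'$ be consecutive terms, and assume that the fields of $\fh$ are complete. Then the simply connected group $H$ of $\fh$ acts on $P$ on the right.

Fix $\xi\in\fh'$. There is $\epsilon>0$ such that $\varphi^\xi_t(s)$ is defined for all $s\in\Sigma$ and $|t|<\epsilon$. Write an arbitrary point as $p=su$, with $s\in\Sigma$ and $u\in U$. As $\fu\subset\fh$ and $\xi$ normalizes $\fh$, the path $h(t)=\exp(-t\xi)\,u\exp(t\xi)$ lies in $H$. The curve $\varphi^\xi_t(s)h(t)$ starts at $p$, and its image under $D$ is $D(p)\exp(t\xi)$. So it is an integral curve of $\xi$, defined for $|t|<\epsilon$. Since $\epsilon$ does not depend on $p$, the field $\xi$ is complete.
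\end{proof}

Put $B=B_LR$. By Lemma \ref{solvable}, its universal cover $\widetilde B$ acts on $P$. We regard $N^+R$ as a subgroup of $\widetilde B$, and lift $a$ to $\widetilde B$.

The lemma also applies to $k\fb$ for every $k\in K$. So the time one flows of the fields $k\xi$, where $k\in K$ and $\xi$ lies in a compact subset of $\fb$, move a compact subset of $P$ within a compact set. It follows that the product of a bounded subset of $P$ with a compact subset of $\widetilde B$ is bounded.

\begin{lemma}\label{cell}
For every $p\in P$ there are $q\in p\widetilde B$ and a holomorphic map $t:N^-\to P$ such that $t(e)=q$ and $D(t(y))=D(q)y$.
\end{lemma}

\begin{proof}
Let $p_0\in pU\cap\Sigma$, and define $p_{j+1}=p_jau_j\in\Sigma$ with $u_j\in U$. Since $\Sigma a$ is bounded, the $u_j$ stay in a compact set. So do their images $n_j\in N^+$. Conjugation by $a$ contracts a left invariant metric on $N^+$ by a factor less than $1$. Hence the products
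\[
v_j=(an_0a^{-1})(a^2n_1a^{-2})\cdots(a^jn_{j-1}a^{-j})
\]
converge to some $v\in N^+$, and the elements
\[
w_j=a^{-j}v_j^{-1}va^j=(an_ja^{-1})(a^2n_{j+1}a^{-2})\cdots
\]
stay in a compact subset of $N^+$.

Put $q=p_0v$ and $q_j=p_jw_j$. The sequence $(q_j)$ is bounded. Since $p_j\in p_0v_ja^jR$, there are $r_j\in R$ with
\[
qa^j=q_jr_j .
\]
By boundedness there are a ball $O^-\subset N^-$ about $e$, independent of $j$, and holomorphic maps $s_j:O^-\to P$ with $s_j(e)=q_j$ and $D(s_j(z))=D(q_j)z$. We choose $O^-$ so that the connected sets $a^jO^-a^{-j}$ increase. Their union is $N^-$. For $y=a^jza^{-j}$ with $z\in O^-$, set
\[
t_j(y)=s_j(z)\,(z^{-1}r_jz)\,a^{-j}.
\]
This is defined because $z^{-1}r_jz\in R$. We have $t_j(e)=q$ and
\[
D(t_j(y))=D(q_j)r_jza^{-j}=D(q)y.
\]
By uniqueness of lifts, the $t_j$ glue to the required map.
\end{proof}

\noindent{\bf Proof of Theorem \ref{complete}.}
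For $q$ and $t$ as in Lemma \ref{cell}, let $C_q=D(q)N^-B$. This is the preimage in $G$ of a translate of the big Bruhat cell of $L$. Let $P_q=t(N^-)\widetilde B$. The composite $N^-\times\widetilde B\to P\to C_q$ is a covering. Since $P$ is Hausdorff and $D$ is a local homeomorphism, $P_q$ is a connected component of $D^{-1}(C_q)$, and it covers $C_q$. By Lemma \ref{cell}, the open sets $P_q$ cover $P$.

Suppose that $P_q$ meets $P_{q'}$, and put $C=C_q\cap C_{q'}$. The set $P_q\cap D^{-1}(C)$ is the complement of a proper analytic subset of $P_q$. So it is connected and dense in $P_q$, and it is a component of $D^{-1}(C)$. The same holds for $q'$. These two components meet, so they coincide, and $P_q$ and $P_{q'}$ have the same closure. As $P$ is connected, each $P_q$ is dense in $P$. Therefore $P_q=D^{-1}(C_q)$.

We conclude that $D$ is a covering of its image. This image is the preimage of $L\setminus Z$, where $Z\neq L$ is Zariski closed and $ZB_L=Z$.

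It remains to show that $Z$ is empty. The group $Q=\{\ell\in L:Z\ell=Z\}$ contains $B_L$, so it is parabolic and equals its own normalizer. An element $\gamma\in\Gamma$ acts on $L=G/R$ by $y\mapsto\delta y\kappa^{-1}$, where $\kappa\in L$ induces $k(\gamma)$ and $\delta\in L$ lifts $\pi(\rho(\gamma))$. From $\delta Z\kappa^{-1}=Z$ we get $\kappa Q\kappa^{-1}=Q$. Hence $\kappa\in Q$ and $\delta Z=Z$. By Lemma \ref{dense}, $Z$ is invariant under all left translations, so $Z=\emptyset$.

Thus $D:P\to G$ is a connected covering of a simply connected space. So $D$ and $\dev$ are bijective. \qed

\section{Proof of Theorem \ref{main}}

Assume that $TX$ is nflat and $X$ is of finite type. Take the structure of Proposition \ref{canonical}, and pass to the finite cover on which $K$ is connected. By Theorem \ref{complete} we may identify $P$ with $G$, $\tX$ with $G/U$, and $\Gamma$ with a discrete subgroup of $\hG$.

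\begin{lemma}\label{lattice}
$\Delta$ is a cocompact lattice in $L_{\rm ad}$, and $\Lambda$ is virtually polycyclic.
\end{lemma}

\begin{proof}
The map $\hG/R\to L_{\rm ad}$ has compact kernel. By Proposition \ref{classical}(1), the closure of $\Delta$ has solvable identity component. This component is normal in $L_{\rm ad}$ by Lemma \ref{dense}, so it is trivial and $\Delta$ is discrete.

By Selberg's lemma, $\Delta$ has a torsion free subgroup $\Delta_0$ of finite index. On a finite cover of $X$, the class (\ref{nonzero}) is pulled back from the top cohomology of the manifold $\Delta_0\backslash Y$. So this manifold is compact. The assertion on $\Lambda\subset A$ is Proposition \ref{classical}(2).
\end{proof}

\begin{lemma}\label{character}
A continuous homomorphism $\chi:\hG\to\RR$ which vanishes on $U$ and on $\Lambda$ is zero.
\end{lemma}

\begin{proof}
Suppose $\chi\neq0$. It vanishes on $K$ and $L$, so there is a $K$-fixed $\zeta\in\fr$ with $d\chi(\zeta)=1$. Apply Lemma \ref{divisible} to $\fa=\fg\cap\ker d\chi$, and extend $b$ and $c$ to $K$-invariant forms on $\fg$. With a suitable normalization,
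\[
\mu=d\chi\wedge\vol\wedge b-d(d\chi\wedge c).
\]
The restriction of $\chi$ to $\Gamma$ factors through $\Delta$, which acts properly on $Y$. A partition of unity gives a smooth function $\psi$ on $Y$ with $\psi(\delta y)=\psi(y)+\chi(\delta)$. The function $h=\psi\circ f-\chi\circ F$ on $\tX$ is $\Gamma$-invariant. So $F_s=F\exp(sh\zeta)$, $0\leq s\leq1$, is an equivariant homotopy. We have
\[
F_1^*(d\chi\wedge\vol)=f^*(d\psi\wedge\vol)=0,
\]
because $\vol$ has top degree on $Y$. Hence $\int_XF^*\mu=\int_XF_1^*\mu=0$, contrary to (\ref{volume}).
\end{proof}

Let $W$ be a finite dimensional irreducible complex representation of $\hG$. By Lie's theorem, $R$ acts on $W$ by scalars. The groups $A$ and $L$ commute modulo $R$, and $L$ has no nontrivial characters, so their actions on $W$ commute. Consequently
\begin{equation}\label{tensor}
W=V\otimes V',
\end{equation}
where $L$ acts irreducibly on $V$ and $A$ acts on $V'$. Since $A/R$ is compact, $A$ preserves a Hermitian metric on $V'$ up to scalars.

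Call a finite dimensional complex representation of $\hG$ \emph{admissible} if it is holomorphic on $G$ and unipotent on $U$. The adjoint representation on $\fg$ is admissible.

\begin{lemma}\label{borel}
\begin{enumerate}
\item[(1)] For every finite dimensional real representation $\tau$ of $\hG$, there is $g\in N$ such that the real Zariski closure of $\tau(\Gamma)$ contains $\tau(gLg^{-1})$.
\item[(2)] In an admissible representation, $\Gamma$ and $\hG$ have the same complex Zariski closure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may replace $\tau$ by $\tau\oplus\pi$. By Lemma \ref{dense}, the Lie algebra of the Zariski closure of $\tau(\Gamma)$ maps onto $\fl$. So it has a subalgebra $\fs$ mapping isomorphically onto $\fl$. A linear Lie algebra and its algebraic hull have the same derived algebra, hence $\fs$ lies in the Lie algebra of $\tau(\hG)$. Lift $\fs$ to a subalgebra of the Lie algebra of $\hG$. The lift has no compact factor, so it lies in $\fg$, and it is a Levi subalgebra. By Malcev's theorem it is conjugate to $\fl$ under $N$.

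(2) Let $w$ be a $\Gamma$-fixed vector of an admissible representation. The map $y\mapsto y^{-1}w$ on $G=P$ satisfies the conditions in (M), so it is constant. Thus $w$ is fixed by $G$. It is then fixed by $k(\Gamma)$, and so by $\hG$.

Let $\mathbf H\subset\mathbf G$ be the Zariski closures of $\Gamma$ and $\hG$ in the given representation. The coordinate ring of $\mathbf G$ is a union of admissible representations. Therefore all regular functions on $\mathbf G/\mathbf H$ are constant.

Consider an irreducible subquotient, written as in (\ref{tensor}). By (1), every $\Gamma$-stable subspace is $L$-stable, so it has the form $V\otimes V''$. Then $V\otimes(V'')^\perp$ is a $\Gamma$-stable complement. Hence the image of $\mathbf H$ in $\mathbf G/\mathbf G_u$ is reductive, where $\mathbf G_u$ is the unipotent radical. It follows that $\mathbf G/\mathbf H\mathbf G_u$ is affine, and so it is a point. Now $\mathbf G/\mathbf H=\mathbf G_u/(\mathbf H\cap\mathbf G_u)$ is also affine, and it is a point as well.
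\end{proof}

Let $\fn'\subset\fn$ be the ideal of $\fg$ generated by $[\fl,\fr]=[\fl,\fn]$. Then $\fg'=\fl\oplus\fn'$ is the ideal generated by $\fl$. The corresponding subgroups $N'$ and $G'=L\ltimes N'$ are closed and normal in $\hG$. Let $M$ be the unique connected closed real subgroup of $N$ which contains $\Gamma\cap N$ as a cocompact subgroup (\cite[Chapter II]{Rag}). It is normalized by $\Gamma$.

\begin{proposition}\label{hull}
We have $N'\subset M$.
\end{proposition}

\begin{proof}
The statement is unchanged if we compose the developing map with an element of $N$. By Lemma \ref{borel}(1), we may therefore assume that $\fm$ is $L$-stable. The complex subspace $\fm_0=\fm\cap\sqrt{-1}\,\fm$ is $\Gamma$-stable, so it is $\hG$-stable by Lemma \ref{borel}(2). Since $\fl$ is a complex subalgebra, $[\fl,\fm]\subset\fm_0$. It suffices to prove that $L$ acts trivially on $\fn/\fm_0$.

Suppose not. Then $L$ acts nontrivially on $E=\fn/(\fm_0+[\fn,\fn])$. This is a representation of $\hG/N$, in which $L$ is normal. So $E/E^L$ has an irreducible quotient $W$ with $W^L=0$. The image of $\fm=\fm^L+[\fl,\fm]$ in $W$ is zero.

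Let $\mathfrak j$ be the kernel of $\fn\to W$. As $L$ acts trivially on $\fr/\fn$, we have a $K$-stable decomposition
\[
\fg/\mathfrak j=W\rtimes\big(\fl\oplus(\fr/\mathfrak j)^L\big).
\]
Hence $\hG$ acts transitively on $W$ by affine maps, and the corresponding linear representation $W\oplus\CC$ is admissible. By Lemma \ref{borel}(2), $\Gamma$ has no fixed point in $W$. Since $\Gamma\cap N$ acts trivially, we get
\begin{equation}\label{h1}
H^1(\Gamma_1,W)\neq0,\qquad\text{where }\Gamma_1=\Gamma/(\Gamma\cap N).
\end{equation}

We claim that $\Lambda_1=\Lambda/(\Gamma\cap N)$ is central in $\hG/N$. Every derivation of $\fg$ maps $\fr$ into $\fn$, so $\hG/N=(L\rtimes K)\times R/N$, with $R/N$ abelian. The closure of $k(\Lambda)$ is virtually solvable. It is normal in $K$, because $k(\Gamma)$ is dense. So it is central in the connected compact group $K$. The commutator of an element of $\Lambda_1$ with an element of $\hG/N$ thus has trivial images in $K$, in $L_{\rm ad}$ and in $R/N$. It lies in the finite centre of $L$, and it is trivial because $\hG$ is connected. This proves the claim.

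By Schur's lemma, $\Lambda_1$ acts on $W$ by scalars. A cocycle $z:\Gamma_1\to W$ satisfies
\[
(\lambda-1)z(\gamma)=(\gamma-1)z(\lambda),\qquad \lambda\in\Lambda_1,\ \gamma\in\Gamma_1 .
\]
If some $\lambda$ acts nontrivially, this shows that $z$ is a coboundary, contrary to (\ref{h1}). So $\Lambda_1$ acts trivially. The same identity gives $z(\lambda)\in W^\Gamma=0$, and hence $H^1(\Gamma_1,W)=H^1(\Delta,W)$.

By Lemma \ref{character}, the homomorphism $\log|\det_W|$ vanishes on $\hG$. So $A$ acts unitarily on the factor $V'$ in (\ref{tensor}). Let $\widetilde\Delta\subset L$ be the preimage of $\Delta$. As a $\widetilde\Delta$-module, $W$ is then the tensor product of the nontrivial holomorphic representation $V$ with a unitary representation. Proposition \ref{classical}(3) gives $H^1(\Delta,W)=H^1(\widetilde\Delta,W)=0$, which contradicts (\ref{h1}).
\end{proof}

\begin{proposition}\label{free}
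We have $\fu\cap\fg'=0$.
\end{proposition}

\begin{proof}
The group $\Gamma M$ is the product of $\Gamma$ with a compact set. So it is closed in $\hG$ and acts properly on $G/U$. In particular $U\cap M$ is compact, hence trivial, and $\fu\cap\fn'=0$ by Proposition \ref{hull}.

The group $\Gamma_1\subset\hG/N$ is finitely generated and linear. Replace $\Gamma$ by a subgroup of finite index which contains $\Gamma\cap N$ and for which $\Gamma_1$ is torsion free. Property (M) will not be used again. Now $\Gamma M$ has no nontrivial compact subgroup, so it acts freely on $G/U$. The bundle $\Gamma M\backslash G\to\Gamma M\backslash G/U$ has contractible fibres. We can therefore choose the section $F:G/U\to G$ to be $\Gamma M$-equivariant. The image of $dF$ then contains the left invariant distribution $\fn'$ at every point.

Let $r=\dim_\RR\fn'$ and $\fg_1=\fg/\fn'$. Then $\fg_1=\fl\oplus\fr_1$ is a direct sum of ideals, where $\fr_1=\fg/\fg'$. Contraction with $\Lambda^r\fn'$ defines, up to sign, a surjective chain map
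\[
I:\Lambda^{\bullet+r}\fg^*\longrightarrow\Lambda^\bullet\fg_1^*\otimes\Lambda^r(\fn')^*.
\]
Its target is the cochain complex of $\fg_1$ with coefficients in the line $\Lambda^r(\fn')^*$. The map $I$ is equivariant for $K$ and $L$. By the choice of $F$, every $2n$-form in $\ker I$ is killed by $F^*$.

If $I(\mu)$ were a coboundary, we could write $\mu=dc+\eta$ with $\eta\in\ker I$, and average $c$ and $\eta$ over $K$. This would contradict (\ref{volume}). Hence $[I(\mu)]\neq0$.

Let $\fu_1\cong\fu$ be the image of $\fu$ in $\fg_1$. The group $L$ acts trivially on lines, so duality in the exterior algebra identifies $I(\mu)$, equivariantly for $L$, with a generator $\nu$ of the top exterior power of $\fu_1$. We have $\fu_1\subset\fn^+\oplus\fr_1$, and on this space $\Ad(a^j)$ converges to the projection onto $\fr_1$ as $j\to\infty$. If $\fu_1\to\fr_1$ were not injective, then $\Ad(a^j)\nu$ would tend to $0$. But the connected group $L$ acts trivially on cohomology, so this would give $[I(\mu)]=0$. Therefore $\fu\to\fg/\fg'$ is injective.
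\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The implication $(1)\Rightarrow(2)$ is Proposition \ref{canonical}, and $(2)\Rightarrow(3)$ is Theorem \ref{complete}.

\medskip
We prove $(3)\Rightarrow(1)$. The isotropy group of $\hG$ on $G/U$ is $U\rtimes K$. Each representation of this group which is holomorphic and unipotent on $U$ defines a holomorphic bundle on $X$. The filtration by successive $U$-invariants is $K$-stable and has Hermitian flat quotients. So this bundle is nflat, and in particular $TX$ is nflat.

Let $H_k\subset\mathcal D^k$ be the Zariski closure of the image of $U\rtimes K$. Its dimension is at most $\dim_\CC U+\dim_\RR K$. The maps $H_{k+1}\to H_k$ are surjective with unipotent kernels, so they are isomorphisms for large $k$. For such $k$, the bundles $J^k$ and $J^{k+1}$ come from two representations of $H_k$, the first of which is faithful. Hence $J^{k+1}\in\mathcal C_k$, and $X$ is of finite type.

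\medskip
Finally, assume (1) and use the canonical structure. The assertion on the fundamental group is Lemma \ref{lattice}. By Proposition \ref{free}, $U$ embeds in the nilradical of the simply connected solvable group $G/G'$. Choose a chain of complex subalgebras from $\fu$ to $\fg/\fg'$, each an ideal of codimension one in the next. Let $\xi_1,\dots,\xi_s\in\fg$ lift generators of the successive quotients. Then
\[
(t,u)\longmapsto\exp(t_s\xi_s)\cdots\exp(t_1\xi_1)\,u
\]
induces a biholomorphism $\CC^s\times U\to G/G'$. Therefore
\[
G'\times\CC^s\longrightarrow G/U,\qquad (g,t)\longmapsto g\exp(t_s\xi_s)\cdots\exp(t_1\xi_1)\,U
\]
is a biholomorphism. Since $G'=L\ltimes N'$ and $N'$ is a simply connected nilpotent complex group, $\tX\cong L\times\CC^m$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
By Lemma \ref{rigid}, Theorem \ref{main} applies, and (1) follows. If $L$ is trivial, the three conditions in (2) hold. Otherwise $\pi_3(X)=\pi_3(L)\neq0$ and $\Delta$ is not virtually solvable, so all three fail.

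For (3), suppose that $L$ is nontrivial. Let $W$ be the space of $\Ad(U)$-invariant complex linear forms on $\fg$ which vanish on $\fr+\fu$. It is $K$-stable. It is nonzero, because $\fr+\fu\neq\fg$ and $U$ acts unipotently. Its elements descend to $G/U$ and define a holomorphic $1$-form $\theta$ on $X$ with values in a Hermitian flat bundle. Since $[\fl,\fl]=\fl$, we have $\partial\theta\neq0$.

Suppose now that $\partial\bar\partial\omega^{n-2}=0$. We integrate by parts as in Jost and Yau (\cite{JY}), writing $\{\cdot,\cdot\}$ for the Hermitian pairing of bundle valued forms:
\[
0=\int_X\partial\bar\partial\{\theta,\theta\}\wedge\omega^{n-2}=c_n\int_X|\partial\theta|^2\,\omega^n,\qquad c_n\neq0 .
\]
This is a contradiction, so $L$ is trivial. \qed

\end{document}
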